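# Nash-Williams' degree sequence conjecture for digraphs: a counterexample and a square-root repair

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1975 Nash-Williams conjectured a directed analogue of Chvátal's theorem on Hamiltonian degree sequences. We disprove it for every order $n\ge 8$. Its hypotheses do not even force a cycle through two given vertices, which answers a question from the 1981 survey of Bermond and Thomassen. We then prove that the conjecture becomes true with an additive error $O(\sqrt{n\log n})$, even in the "semi-exact" form in which the degree requirements are capped at $n/2$. The best previous errors were $o(n)$ with the cap and $O(n^{26/27})$ without it. The method also lowers the expansion needed for a robust outexpander to be Hamiltonian from $n^{-1/13+o(1)}$ to $n^{-1/2+o(1)}$.

## 1. Introduction

Digraphs have no parallel arcs, and no loops unless stated otherwise. Paths and cycles are directed. We write $d_1^+\le\dots\le d_n^+$ and $d_1^-\le\dots\le d_n^-$ for the outdegree and indegree sequences, $\delta^\pm=d_1^\pm$, and $\delta^0=\min\{\delta^+,\delta^-\}$.

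Chvátal's theorem [5] is the best possible degree sequence condition for a graph to be Hamiltonian. Nash-Williams proposed the following directed version.

**Conjecture (Nash-Williams [10]).** Let $D$ be a strongly connected digraph on $n\ge3$ vertices such that, for all $1\le i<n/2$,

1. $d_i^+\ge i+1$ or $d^-_{n-i}\ge n-i$, and
2. $d_i^-\ge i+1$ or $d^+_{n-i}\ge n-i$.

Then $D$ is Hamiltonian.

Chang, Cheng, Dai, Ouyang and Wang [2] list this as a long-standing open problem in their paper on the exact Ore-type condition for oriented graphs. It was not even known whether the hypotheses force a cycle through any two given vertices (see [1], and also [3, 8]).

### Previous results

The best results I know of are the following.

- Kühn, Osthus and Treglown [8] proved the conjecture with an error term $\beta n$, for fixed $\beta>0$ and large $n$.
- Christofides, Keevash, Kühn and Osthus [3] showed that the first alternatives can be capped at $n/2$. This is Theorem 2 below with $b=\beta n$.
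- Lo and Patel [9] reduced the error to $O(n^{26/27})$, without the cap.

A digraph is a *robust $(\nu,\tau)$-outexpander* if, for every vertex set $R$ with $\tau n\le |R|\le(1-\tau)n$, at least $|R|+\nu n$ vertices have at least $\nu n$ inneighbours in $R$. Hamiltonicity of robust outexpanders with linear semidegree was proved in [8]; see [6] for recent regularity-free work in that range. Lo and Patel [9] proved it when $4(\log^2 n/n)^{1/13}<\nu\le\tau$ and $\delta^0\ge16\tau n$.

### New results

**Theorem 1.** Nash-Williams' conjecture is false for every $n\ge8$. More precisely:

(a) For every $n\ge8$, some digraph satisfying its hypotheses has two vertices that lie on no common cycle.

(b) Let $n\ge10$ and $h=\lfloor(n-2)/4\rfloor$. The conjecture remains false if $D$ is required to be strongly $h$-connected and $i+1$ is replaced by $i+h-1$ in both conditions.

So linear connectivity together with linear slack in the first alternatives does not rescue the conjecture. A small error term in both alternatives does.

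**Theorem 2.** There is an absolute constant $C$ such that the following holds for all sufficiently large $n$, with $b=\lceil C\sqrt{n\ln n}\,\rceil$. Let $D$ be a digraph on $n$ vertices such that, for all $1\le i<n/2$,

1. $d_i^+\ge \min\{i+b,\,n/2\}$ or $d^-_{n-i-b}\ge n-i$, and
2. $d_i^-\ge \min\{i+b,\,n/2\}$ or $d^+_{n-i-b}\ge n-i$.

Then $D$ is Hamiltonian.

**Theorem 3.** Let $n\ge2$, $\tau>0$ and $\nu\ge1001\sqrt{\ln n/n}$. Every robust $(\nu,\tau)$-outexpander on $n$ vertices with $\delta^0>(\tau+2\nu)n$ is Hamiltonian.

Theorems 2 and 3 follow from one criterion, Theorem 4. Its proof uses alternating paths, which are the "shifted walks" of [3], and the absorption principle of Rödl, Ruciński and Szemerédi [11]. It also uses a cycle-factor bound from [4] and the classical patching of two cycles by exchanging two arcs. The main additional idea is to give the paths of a path cover random heights. Menger's theorem then provides many alternating paths at once, all climbing in height, and this controls the cycles that rerouting can create.

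## 2. The counterexample

The smallest member of the family has eight vertices, five of which are named $t_1,t_2,t_3,x,w$. Four vertices have the following outneighbours:

$$t_1\to t_2,t_3;\qquad t_2\to t_1,t_3,w;\qquad t_3\to t_2,w;\qquad x\to t_3,w.$$

Each of the other four, including $w$, sends an arc to every other vertex. The degree sequences are

$$d^+=(2,2,2,3,7,7,7,7),\qquad d^-=(3,3,3,4,5,6,6,7),$$

and no cycle contains both $x$ and $t_1$.

**Proof of Theorem 1.** Let $h\ge2$, $r\ge1$, $k=h+r+1$ and $n\ge2k$. In a set of $n$ vertices choose disjoint sets $T=\{t_1,\dots,t_{h+1}\}$, $X$ and $W$, with $|X|=|W|=r$. Put $S=T\cup X$, so that $|S|=k$. The arcs are:

- from each vertex outside $S$ to every other vertex;
- from $t_i$ to $t_j$ whenever $j\ge i-1$ and $j\ne i$;
- from each vertex of $X$ to $t_{h+1}$;
- from each vertex of $S\setminus\{t_1\}$ to each vertex of $W$.

*Connectivity.* Delete fewer than $\min\{h,r\}$ vertices. Some $w\in W$ survives, as does some outneighbour of $t_1$. Every surviving vertex reaches $w$ in at most two steps, and $w$ sends an arc to all the others. Thus the digraph is strongly $\min\{h,r\}$-connected.

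*Degrees.* Let $1\le i<n/2$. Since $n-i>k$, we have $d^+_{n-i}=n-1$, so the second alternative of condition 2 holds. Put $g=\min\{h-1,r\}$. We show that

$$d_i^+\ge i+g\quad\text{or}\quad d^-_{n-i}\ge n-i.$$

For $i=1$ we have $d_1^+\ge\min\{h,r+1\}=1+g$. For $i>k$ we have $d_i^+=n-1\ge i+g$.

For $2\le i\le k$, list $t_{h+1}$, the vertices of $W$, then $t_h,\dots,t_1$, and finally one vertex of $X$. Their indegrees are

$$n-1,\ \underbrace{n-2,\dots,n-2}_{r},\ n-r-1,\ n-r-2,\ \dots,\ n-k.$$

The first $i+1$ terms are all at least $n-i$. Hence $d^-_{n-i}\ge n-i$.

*No cycle contains $X\cup\{t_1\}$.* Suppose that a cycle $K$ does. Vertices of $X$ have no inneighbours in $S$, so $K$ enters $S$ at each of these $r$ vertices. Every arc leaving $S$ ends in $W$, so $K$ leaves $S$ at most $r$ times. It therefore enters $S$ nowhere else, and every vertex of $T$ on $K$ has its predecessor in $S$.

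For $j\le h$, the inneighbours of $t_j$ in $S$ lie in $\{t_1,\dots,t_{j+1}\}$. If $K$ contains the path $t_jt_{j-1}\dots t_1$, then the predecessor of $t_j$ must be $t_{j+1}$, since otherwise $K$ closes up inside $T$. By induction, $K$ contains $t_{h+1}t_h\dots t_1$. All outneighbours of $t_1$ lie on this path. So $K$ lies inside $T$, a contradiction.

Take $(h,r)=(2,1)$ for part (a), and $h=r=\lfloor(n-2)/4\rfloor$ for part (b). ∎

For even $n>2k$ the example also has $d^+_{n/2}=n-1$. It therefore disproves the characterization of Hamiltonian digraph degree sequences conjectured in [8, Section 2] as well.

## 3. A criterion for Hamiltonicity

In Sections 3 and 4 loops are allowed. A loop contributes one to each degree of its vertex.

For vertex sets $R,Q$, which may overlap, a *$k$-star from $R$ to $Q$* is a vertex of $R$ with at least $k$ outneighbours in $Q$, or a vertex of $Q$ with at least $k$ inneighbours in $R$.

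Given an integer $c$, say that $R$ *grows forward* if at least one of the following holds:

- **(G1)** at least $|R|+c$ vertices have at least $c$ inneighbours in $R$;
- **(G2)** at least $c$ vertices of $R$ have outdegree at least $|R|+c$.

A set *grows backward* if it grows forward in the reversed digraph.

**Theorem 4.** Let $D$ be a digraph on $n\ge2$ vertices, and let $c\ge1000\sqrt{n\ln n}$ be an integer with $\delta^0\ge2c$. Suppose that for some real numbers $p,q$:

- **(H1)** every $R$ with $\delta^+-c\le|R|<p$ grows forward;
- **(H2)** every $Q$ with $\delta^--c\le|Q|<q$ grows backward;
- **(H3)** there is a $c$-star from $R$ to $Q$ whenever $|R|\ge p-c$ and $|Q|\ge q-c$.

Then $D$ is Hamiltonian.

**Proof of Theorem 3 from Theorem 4.** Take $c=\lfloor\nu n\rfloor$, $p=(1-\tau)n$ and $q=c+1$. Robust expansion gives (H1), and (H2) is vacuous. If $|R|\ge p-c$, every vertex has at least $\delta^--\tau n-c\ge c$ inneighbours in $R$. This gives (H3). ∎

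A *cycle factor* is a spanning collection of vertex-disjoint cycles. The next lemma is due, up to the constant, to Christoph, Draganić, Girão, Hurley, Michel and Müyesser [4]. We include a variant of their proof.

**Lemma 5.** A digraph on $N$ vertices with all indegrees and outdegrees equal to $d\ge1$ has a cycle factor with at most $(N/d)\log_2(ed(d+1))$ cycles.

**Proof.** Process the vertices in a fixed order, letting each choose an outneighbour that has not yet been chosen. Suppose that $u$ has $s_u$ choices. At most one of them closes a cycle. Give that choice probability $2/(s_u+1)$ and each other choice probability $1/(s_u+1)$, and abort with the remaining probability. A cycle factor $\sigma$ with $\kappa(\sigma)$ cycles is produced with probability

$$2^{\kappa(\sigma)}\prod_u(s_u+1)^{-1}.$$

For fixed $\sigma$ and a uniformly random order, each $s_u$ is uniform on $\{1,\dots,d\}$. Averaging over orders and applying the AM–GM inequality gives

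$$\sum_\sigma2^{\kappa(\sigma)}\le\big((d+1)!\big)^{N/d}\le\big(ed(d+1)\big)^{N/d}(d/e)^N.$$

The Egorychev–Falikman theorem [7] states that a doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N$. So the sum has at least $(d/e)^N$ terms, and the lemma follows. ∎

## 4. Proof of Theorem 4

Write $V=V(D)$ and set

$$\ell=\left\lfloor\frac{c}{512\ln n}\right\rfloor,\qquad m=\left\lceil\frac{610\,n\ln n}{c}\right\rceil,\qquad L=\left\lceil\frac{2n}{c}\right\rceil.$$

Since $2c\le n$, we have $n>10^6$ and

$$\ell\ge\frac{c}{600\ln n}\ge\frac{1600n}{c},\qquad L\le m\le\frac{611\,n\ln n}{c}\le\frac{c}{1000},\qquad 2L+2\le\frac{6n}{c}.\tag{1}$$

### Step 1. A chain of switches

Greedily choose a path $P$ on $4m$ vertices. Put $s=4m-1$. Outside $P$ we find distinct vertices $a_i,a_i',w_i,w_i'$ for $1\le i\le s$, such that:

- all four arcs from $\{a_i,a_i'\}$ to $\{w_i,w_i'\}$ are present (we call them the $i$th *switch*);
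- $w_{i-1}a_i$ is an arc for $i>1$.

To find the $i$th switch, take a set $A$ of $L$ unused vertices, chosen among the outneighbours of $w_{i-1}$ if $i>1$. Each vertex of $A$ has at least $2c-21m\ge c$ unused outneighbours outside $A$. If every two of these $L$ sets shared at most one vertex, their union would have size at least $Lc-\binom L2>n$. So two vertices of $A$ have two common such outneighbours, as required.

Let $Z$ be the set of vertices of $P$ and of the switches, so that $|Z|\le20m$. Put

$$I=\{a_1,a_1',\dots,a_s'\},\qquad O=\{w_s,w_1',\dots,w_s'\}.$$

Both sets have size $4m$.

**Claim 1.** It suffices to find $4m$ disjoint paths from $O$ to $I$ whose interiors partition the vertices outside the switches. The pairing of their ends does not matter.

**Proof.** Add to these paths the arcs $w_{i-1}a_i$ and, in each switch, one of its two perfect matchings. This gives a cycle factor. Choose the matchings to minimize the number of cycles.

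The two chosen arcs of a switch lie on the same cycle, since otherwise changing that switch would merge two cycles. The arcs $w_{i-1}a_i$ then put all switches on one cycle. Every cycle meets a switch, so there is only one cycle. ∎

### Step 2. Covering the rest by few short paths

Put $N=n-|Z|$ and $d=\lceil c/2\rceil$. We first show that if $R,Q\subseteq V\setminus Z$ and $|R|+|Q|>N$, then there is a $d$-star from $R$ to $Q$.

Both sets are nonempty, and $n-|Q|<|R|+c/2$. By (H3) and symmetry we may assume that $|R|<p$. If $|R|<\delta^+-c$, or if (G2) holds for $R$, then some vertex of $R$ has outdegree at least $|R|+c$. It has at least $d$ outneighbours in $Q$. Otherwise (G1) holds, and one of the vertices it provides lies in $Q$.

Let $e(R,Q)$ be the number of arcs from $R$ to $Q$. Repeatedly removing a $d$-star from $R$ or from $Q$ shows that

$$e(R,Q)\ge d(|R|+|Q|-N)\qquad\text{for all }R,Q\subseteq V\setminus Z.$$

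By the max-flow min-cut theorem, $D-Z$ has a spanning subdigraph with all indegrees and outdegrees equal to $d$. By Lemma 5 it has a cycle factor with at most $6n\ln n/c$ cycles.

Cut these cycles into vertex-disjoint paths with at most $\ell$ vertices each, called *pieces*. We need at most $n/\ell+6n\ln n/c\le m$ pieces. Let $F$ be the set of their arcs. Then

$$|F|\ge n-21m\ge n-c/2.\tag{2}$$

### Step 3. Routes

Write $\operatorname{tl}(e)$ and $\operatorname{hd}(e)$ for the tail and head of an arc $e$. Both maps are injective on $F$. For a vertex $v$ put $\operatorname{tl}(v)=\operatorname{hd}(v)=v$.

For $\alpha,\beta\in V\cup F$, write $\alpha\leadsto\beta$ if $D$ has an arc from $\operatorname{tl}(\alpha)$ to $\operatorname{hd}(\beta)$. A *route* from a vertex $x$ to a vertex $y$ is a sequence

$$x\leadsto e_1\leadsto\dots\leadsto e_j\leadsto y,\qquad j\ge0,\quad e_i\in F.$$

We define a small family of subsets of $F$ such that hitting all of them guarantees routes. For $x\in V$ let

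$$E_0(x)=\{f\in F:x\leadsto f\},$$

$$E_{j+1}(x)=\{f\in F:e\leadsto f\text{ for at least $c$ arcs }e\in E_j(x)\}.$$

Let $\mathcal E^+=\{E_j(x):x\in V,\ 0\le j<n\}$. Define $\mathcal E^-$ in the same way, with $\leadsto$ reversed.

For $E\in\mathcal E^+$, $E'\in\mathcal E^-$ and $v\in V$, consider the following sets:

- **(T1)** $\{e\in E:e\leadsto v\}$ and $\{f\in E':v\leadsto f\}$;
- **(T2)** $\{e\in E:d^+(\operatorname{tl}(e))\ge|E|+c\}$ and $\{f\in E':d^-(\operatorname{hd}(f))\ge|E'|+c\}$;
- **(T3)** $\{e\in E:e\leadsto f\text{ for at least $c$ arcs }f\in E'\}$ and $\{f\in E':e\leadsto f\text{ for at least $c$ arcs }e\in E\}$.

Those with at least $c$ elements are called *test sets*. There are at most $2n^3+2n^2+2n^4\le n^5$ test sets.

**Claim 2.** Suppose that each of $\Lambda_1,\dots,\Lambda_{2L+2}\subseteq F$ meets every test set. Then for all $x,y\in V$ there is a route from $x$ to $y$ with $e_i\in\Lambda_{k_i}$ for some $k_1<k_2<\cdots$.

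**Proof.** Call $f\in F$ *$k$-reachable* if there is such a route from $x$ to $\operatorname{hd}(f)$ using only $\Lambda_1,\dots,\Lambda_k$. For $k=0,1,\dots$ we construct a set $E$ of $k$-reachable arcs with

$$|E|\ge\delta^+-c/2+kc/2,$$

stopping once $|E|\ge p$. The set always has the form $E_j(x')$ with $j\le k$. The size bound forces $k\le L<n$, so $E\in\mathcal E^+$.

Start with $E=E_0(x)$, which is large enough by (2). Suppose that $E=E_j(x')$ has been constructed at stage $k$, and that $|E|<p$. By (H1), the set $\operatorname{tl}(E)$ grows forward.

- If (G1) holds, replace $E$ by $E_{j+1}(x')$. For each $f$ in this new set, $\{e\in E:e\leadsto f\}$ is a test set of type (T1). It meets $\Lambda_{k+1}$, so $f$ is $(k+1)$-reachable.
- If (G2) holds, use (T2) to choose $e\in E\cap\Lambda_{k+1}$ with $d^+(\operatorname{tl}(e))\ge|E|+c$. Replace $E$ by $E_0(\operatorname{tl}(e))$. All its members are $(k+1)$-reachable through $e$.

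In both cases (2) shows that the size increases by at least $c/2$. We end with a set $E\in\mathcal E^+$ of $L$-reachable arcs with $|E|\ge p$.

Symmetrically, (H2) gives $E'\in\mathcal E^-$ with $|E'|\ge q$ such that, for every $f\in E'$, there is a route from $\operatorname{tl}(f)$ to $y$ using only the last $L$ sets $\Lambda_k$, in increasing order.

One of the two sets in (T3) for this pair $E,E'$ is a test set. Otherwise, deleting them from $E$ and $E'$ respectively would leave at least $p-c$ tails and $q-c$ heads with no $c$-star between them, contrary to (H3). Using that test set, and then one of type (T1), we find $e\in E\cap\Lambda_{L+1}$ and $f\in E'\cap\Lambda_{L+2}$ with $e\leadsto f$. Concatenation gives the required route. ∎

### Step 4. Random heights and simultaneous rerouting

Independently give each piece a uniformly random colour in $\{1,2,3,4\}$ and a uniformly random shift $z\in\{-\ell,\dots,\ell-1\}$. The $i$th vertex of the piece receives *height* $z+i$. The height of an arc of $F$ is the height of its tail.

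Let $U_\chi$ and $F_\chi$ be the sets of vertices and arcs of the pieces of colour $\chi$. For $1\le j\le\ell$, let $\Lambda(\chi,j)$ be the set of arcs of $F_\chi$ with height $j$.

Each arc of $F$ belongs to $\Lambda(\chi,j)$ with probability $1/(8\ell)$, and each piece contributes at most one arc. So for a test set $T$, the number $|T\cap\Lambda(\chi,j)|$ is a sum of independent Bernoulli variables with mean at least $c/(8\ell)\ge64\ln n$. By Chernoff's bound, it is below half its mean with probability at most $n^{-8}$. There are at most $4\ell n^5<n^8$ triples $(T,\chi,j)$. We can therefore fix the colours and shifts so that

$$|T\cap\Lambda(\chi,j)|\ge32\ln n\quad\text{for all test sets $T$ and all }\chi,j.\tag{3}$$

**Claim 3.** Fix a colour $\chi$. Let $X,Y\subseteq V$ satisfy $|X|=|Y|\le4m$, $X\cap\operatorname{tl}(F_\chi)=\emptyset$ and $Y\cap\operatorname{hd}(F_\chi)=\emptyset$. Then there is a set $F'$ of arcs of $D$, with distinct tails and distinct heads, such that

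$$\operatorname{tl}(F')=\operatorname{tl}(F_\chi)\cup X,\qquad\operatorname{hd}(F')=\operatorname{hd}(F_\chi)\cup Y,$$

and every cycle of $F'$ meets $X\cup Y$.

**Proof.** Form an auxiliary digraph whose nodes are disjoint copies of $X$, $F_\chi$ and $Y$. Join $\alpha\in X\cup F_\chi$ to $\beta\in F_\chi\cup Y$ when $\alpha\leadsto\beta$. If both lie in $F_\chi$, require also that $\beta$ has greater height than $\alpha$.

Delete any set of fewer than $|X|$ nodes. Some $x\in X$ and some $y\in Y$ survive. At most

$$\frac{4m}{32\ln n}\le\frac{77n}{c}$$

of the $\ell$ sets $\Lambda(\chi,j)$ lose $32\ln n$ or more elements. By (1) and (3), at least $2L+2$ of them still meet every test set. Claim 2 gives a surviving path from $x$ to $y$.

By Menger's theorem, the auxiliary digraph has $|X|$ disjoint paths from $X$ to $Y$. For each such path $x,e_1,\dots,e_j,y$, remove $e_1,\dots,e_j$ from $F_\chi$ and add the arcs

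$$x\operatorname{hd}(e_1),\quad\operatorname{tl}(e_1)\operatorname{hd}(e_2),\quad\dots,\quad\operatorname{tl}(e_j)\,y.$$

If $j=0$, add just $xy$. The resulting set $F'$ has the stated tails and heads. Every arc of $F'$ that avoids $X\cup Y$ strictly increases the height. Hence every cycle meets $X\cup Y$. ∎

### Step 5. Assembly

Colours 1 and 4 will attach the pieces of colours 2 and 3 to the switches, leaving a few cycles over. Colours 2 and 3 will then absorb those cycles.

Let $A_\chi$ and $B_\chi$ be the sets of first and last vertices of the pieces of colour $\chi$, and put $m_\chi=|A_\chi|=|B_\chi|$. Choose partitions $O=O_1\cup O_2$ and $I=I_3\cup I_4$ with $|O_1|=|I_4|=m_2+m_3$. Then $k:=|O_2|=|I_3|$ lies between $3m$ and $4m$.

Apply Claim 3 to colour 1 with

$$X=B_1\cup O_1,\qquad Y=A_1\cup A_2\cup A_3.$$

In the resulting arc set, every vertex of $U_1$ has indegree and outdegree one. We obtain a system $\mathcal P_1$ of disjoint paths from $O_1$ to $A_2\cup A_3$ with interiors in $U_1$, together with cycles covering the rest of $U_1$. Each cycle meets $A_1\cup B_1$, so there are at most $2m_1$ of them.

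Likewise, apply Claim 3 to colour 4 with

$$X=B_4\cup B_2\cup B_3,\qquad Y=A_4\cup I_4.$$

This gives a system $\mathcal P_4$ of disjoint paths from $B_2\cup B_3$ to $I_4$, and at most $2m_4$ cycles covering the rest of $U_4$.

Let $j\le2m$ be the total number of these cycles. Delete one arc from each, and cut the reserved path $P$ into $k-j$ paths. This is possible because $1\le k-j\le4m$. We obtain a system $\mathcal P_*$ of exactly $k$ disjoint paths. Let $A_*$ and $B_*$ be the sets of their first and last vertices.

Apply Claim 3 to colour 2 with $(X,Y)=(O_2,A_*)$, and to colour 3 with $(X,Y)=(B_*,I_3)$. In each application, $X$, $Y$ and $U_\chi$ are pairwise disjoint. So vertices of $X$ receive no arc of $F'$, vertices of $Y$ send none, and no cycle arises. Call the resulting path systems $\mathcal P_2$ and $\mathcal P_3$.

Now take the union of

$$\mathcal P_1,\quad\mathcal P_2,\quad\mathcal P_*,\quad\mathcal P_3,\quad\mathcal P_4.$$

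Every vertex outside the switches has indegree and outdegree one in this union. Each vertex of $O$ sends one arc, each vertex of $I$ receives one, and no other arcs meet the switches.

An arc of one system can be followed only by an arc of the same system or of a later one in the displayed order. Since each system is acyclic, so is the union. It therefore consists of the paths required by Claim 1. This proves Theorem 4. ∎

## 5. Proof of Theorem 2

Put $c=\lceil1000\sqrt{n\ln n}\,\rceil$. Decreasing $b$ weakens the hypotheses, so on taking $C=2\cdot10^9$ we may assume that $b=10^6c$. We take $n$ large enough that $b\le n/100$.

### 5.1 Growth

Condition 1 for $i=1$ gives either $\delta^+>b$ or at least $b+2$ vertices of indegree $n-1$. In both cases $\delta^+\ge b$. By symmetry, $\delta^0\ge b$.

Let $R$ be a vertex set with $b/4<|R|\le n/2$. Condition 1 for $i=|R|-b/4$ shows that one of the following holds:

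- **(A)** at least $|R|+3b/4$ vertices have at least $b/4$ inneighbours in $R$;
- **(B)** fewer than $|R|-b/4$ vertices of $D$ have outdegree below $\min\{|R|+3b/4,\,n/2\}$.

In case (B), at least $b/4$ vertices of $R$ have outdegree at least that minimum. The same statements hold in the reversed digraph.

Consequently (H1) and (H2) hold with $p=q=n/2-c$. By Theorem 4 we may assume that (H3) fails. Thus there are sets $R_0,Q_0$ with

$$|R_0|=|Q_0|=\lceil n/2\rceil-2c\quad\text{and no $c$-star from $R_0$ to $Q_0$.}\tag{4}$$

### 5.2 Two sides

Represent $D$ by a bipartite graph. It has a *row* $v^+$ and a *column* $v^-$ for each vertex $v$, and an edge $u^+v^-$ for each arc $uv$. A *line* is a row or a column. A line is *high* if its degree is at least $n/2$. Regard $R_0$ as a set of rows and $Q_0$ as a set of columns, with complements $\overline{R_0}$ and $\overline{Q_0}$.

By (4), alternative (A) fails for $R_0$. So (B) holds, and fewer than $n/2-b/4$ rows are not high. The same is true of columns. Hence

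$$\text{any set of at least $n/2-40c$ rows, or of at least $n/2-40c$ columns, contains at least $b/5$ high lines.}\tag{5}$$

We partition the lines into two *sides* $R_1\cup Q_1$ and $R_2\cup Q_2$, where the $R_j$ consist of rows and the $Q_j$ of columns. Begin with

$$R_1=R_0,\qquad Q_1=\overline{Q_0},\qquad R_2=\overline{R_0},\qquad Q_2=Q_0.$$

Write $\Delta=|R_1|-|Q_1|=|Q_2|-|R_2|$. Initially $\Delta\in\{-4c,-4c+1\}$. We adjust the sides in two stages.

*First stage.* Simultaneously move to the other side every line with fewer than $200c$ neighbours on its own side. No line of $R_0\cup Q_0$ qualifies.

By (4), each high row of $R_0$ misses at most $3c$ columns of $\overline{Q_0}$. By (5), each moved column is missed by at least half of these high rows. So at most $6c$ columns move. Symmetrically, at most $6c$ rows move. Each move increases $\Delta$ by one, so now $|\Delta|\le9c$.

*Second stage.* While $\Delta>0$ and some line of $R_1\cup Q_2$ has at least $200c$ neighbours on the other side, move it there. While $\Delta<0$, do the same with $R_2\cup Q_1$. Each move decreases $|\Delta|$ by one.

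There are at most $21c$ moves in total. At some moment each line had at least $200c$ neighbours on what is now its side. So each line now has at least $179c$ neighbours on its own side.

### 5.3 Each side can close up any system of paths

Call a bipartite graph with equally many rows and columns *free* if the following holds. For every bijection $\phi$ from its columns to its rows, the digraph on the rows with an arc from $u$ to $\phi(v)$ for each edge $uv$ is Hamiltonian. Equivalently, every pairing of its columns with its rows forms a single alternating cycle with some perfect matching of the graph.

**Claim 4.** Suppose that at most $18c$ lines are deleted, and that each side then has equally many rows and columns. Then both sides induce free graphs.

**Proof.** Reversing all arcs interchanges the roles of the two sides, so it suffices to treat side 1. Let $R'$ and $Q'$ be its remaining rows and columns. Then

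$$|R'\mathbin\triangle R_0|\le40c,\qquad |Q'\mathbin\triangle\overline{Q_0}|\le40c,\qquad |R'|=|Q'|\le n/2+42c.$$

Every remaining line has at least $160c$ remaining neighbours on its side.

Fix $\phi$. We apply Theorem 4 to the resulting digraph, with the same $c$ and with $p=n/2-100c$ and $q=c+1$. Condition (H2) is vacuous. A set of at least $p-c$ rows of $R'$ omits at most $143c$ of them, so (H3) holds.

For (H1), let $R\subseteq R'$ with $159c\le|R|<p$, and put $\widetilde R=R\cap R_0$. Then $|\widetilde R|\ge|R|-40c\ge c$. By (4), each row of $\widetilde R$ has at most $41c$ neighbours outside $Q'$.

If $|\widetilde R|\le b/4$, each of its rows has at least $b-41c\ge|R|+c$ neighbours in $Q'$, so (G2) holds. Otherwise (A) or (B) holds for $\widetilde R$.

- In case (A), the columns provided avoid $Q_0$, by (4). At least $|\widetilde R|+3b/4-40c\ge|R|+c$ of them lie in $Q'$. So (G1) holds.
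- In case (B), at least $b/4$ rows of $\widetilde R$ have at least $\min\{|\widetilde R|+3b/4,\,n/2\}-41c\ge|R|+c$ neighbours in $Q'$. So (G2) holds. ∎

### 5.4 Balancing and joining the sides

To *contract* an arc $uv$, delete the lines $u^+$ and $v^-$, and treat $u^-$ and $v^+$ as the column and row of a single new vertex. A vertex is *mixed* if its row and column lie on different sides.

**Claim 5.** We can contract at most $9c$ vertex-disjoint arcs so that each side has equally many rows and columns and some vertex is mixed.

**Proof.** By (5), each side contains at least $b/5$ high rows and at least $b/5$ high columns.

*Case 1: $\Delta\ne0$.* Renaming the sides if necessary, assume that $\Delta>0$. Since $|R_1|\ne|Q_1|$, there is a mixed vertex $z$. Since the second stage has stopped, the graph between $R_1$ and $Q_2$ has maximum degree below $200c$. Moreover,

$$\Delta=(n/2-|Q_1|)+(n/2-|R_2|).$$

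So either every high row of $R_1$ or every high column of $Q_2$ has degree at least $\Delta/2$ in this graph. Its edges therefore represent at least $b\Delta/10=10^5c\Delta$ arcs of $D$. Each vertex of $D$ lies in fewer than $400c$ of them. Greedily choose $\Delta$ vertex-disjoint such arcs avoiding $z$, and contract them.

*Case 2: $\Delta=0$.* If some vertex is mixed, contract nothing. Otherwise the sides correspond to a partition $V(D)=V_1\cup V_2$, say with $|V_1|\le n/2$. It suffices to find two vertex-disjoint arcs, one from $V_1$ to $V_2$ and one from $V_2$ to $V_1$. Contracting them preserves the balance and creates mixed vertices.

Choose distinct $u_1,u_2,w\in V_1$ such that $u_1^+$, $u_2^+$ and $w^-$ are high. Since $D$ has no loops, $w$ has an inneighbour $v\in V_2$, and each $u_i$ has an outneighbour in $V_2$. We are done unless $v$ is the only outneighbour in $V_2$ of both $u_1$ and $u_2$.

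In that case $|V_1|=|V_2|=n/2$. A vertex of $V_2\setminus\{v\}$ with a high row then sends an arc to $V_1$. This arc is disjoint from $u_1v$ or from $u_2v$. ∎

Contract the arcs given by Claim 5. By Claim 4, both sides are now free. Let $\pi$ be the pairing that joins the column of each vertex to its row.

Since some vertex is mixed, the pairs of $\pi$ that lie within side 1 do not cover that side. Extend them to a pairing $\pi'$ of all rows and columns of side 1. Choose another pairing $\mu$ of side 1, not necessarily using edges of the graph, such that $\pi'\cup\mu$ is a single cycle.

Then $\pi\cup\mu$ has no cycle. It consists of paths that join the columns of side 2 to the rows of side 2. As side 2 is free, it has a perfect matching $\mu_2$ such that $\pi\cup\mu\cup\mu_2$ is a single cycle.

Now remove $\mu$. This leaves paths that join the columns of side 1 to the rows of side 1. As side 1 is free, it has a perfect matching $\mu_1$ such that $\pi\cup\mu_1\cup\mu_2$ is a single cycle. The arcs represented by $\mu_1\cup\mu_2$, together with the contracted arcs, form a Hamilton cycle of $D$. ∎

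## 6. What remains open

Theorem 1 shows that an error term in the second alternatives is necessary, and Theorem 2 shows that an error $O(\sqrt{n\log n})$ in both alternatives is sufficient. I do not know whether a constant suffices.

Nash-Williams also made an earlier, weaker conjecture of Pósa type, which uses only the first alternatives (see [3, Conjecture 2]). The examples of Section 2 do not refute it. Theorem 2 proves it for large $n$ under the stronger assumption $d_i^\pm\ge\min\{i+b,\,n/2\}$ for $i<n/2$, but its exact form is not settled here.
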